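\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nat}{\mathbb N}
\newcommand{\ef}{\mathord{\not\!\varepsilon}}
\newcommand{\cmp}{\mathbin;}
\newcommand{\XT}[1]{\textup{#1-XT}}
\newcommand{\XTR}[1]{\textup{#1-XT}^{\mathrm R}}
\newcommand{\BM}{\mathrm B}
\newcommand{\QR}{\mathrm{QR}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\lin}{\mathrm{l}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{All Inclusions between Compositions of\\
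Linear Extended Top-down Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chains of linear extended top-down tree transducers are studied in which
$\varepsilon$-freeness, strictness, nondeletion, and regular look-ahead are
chosen separately for each member. Linear bimorphisms are admitted as members
as well. For any two such sequences of classes it is determined whether the
composition of the first is included in the composition of the second. The
criterion is numerical and can be checked in quadratic time. It yields the
least power at which any union of the considered classes is closed under
composition. This power is infinite or lies between $2$ and~$7$, and all these
values occur. The known classification of the composition hierarchies is the
special case of a single class.
\end{abstract}

\section{Introduction}
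A linear extended top-down tree transducer (l-xt) rewrites an input tree by
replacing finite fragments with finite fragments, and it never copies a
subtree. The model goes back to Arnold and Dauchet~\cite{ad76} and is used in
syntax-based machine translation~\cite{kg05}. It may be equipped with regular
look-ahead~(R), and it may be required to be $\varepsilon$-free~($\ef$),
strict~(s), or nondeleting~(n). This gives twelve classes of tree
transformations. None of them is closed under composition, so one has to ask
which chains of transducers can be replaced by which other chains.

Earlier answers mainly concern the powers of one class. The class
$\ef\XT{snl}$ is closed under composition at power~$2$~\cite{ad82,dau77}, and
the class of all linear bimorphisms at power~$4$~\cite{dau77}. F\"ul\"op and
Maletti~\cite{fm13} list the least power of closedness for all twelve classes.
It is $2$ for $\ef\XT{snl}$, $\ef\XT{sl}$, and $\ef\XTR{sl}$, it is $3$ for
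$\ef\XTR{l}$, it is $4$ for $\ef\XT{l}$, and it is infinite otherwise. The
extended version with Engelfriet~\cite{efm17} also orders the powers of the
$\varepsilon$-free classes by inclusion. The lower bound method was developed
further in~\cite{fm16}, and the results were transferred to weighted and
unweighted synchronous tree-substitution grammars in~\cite{mal18}. To our
knowledge, no classification was known for chains that mix the classes, or even
for the powers of all twelve classes. For deterministic top-down tree
transducers a classification of mixed compositions is due to F\"ul\"op and
V\'agv\"olgyi~\cite{fv91}.

We solve the problem for twenty classes, namely the twelve above and the eight
further classes of linear bimorphisms in which the input homomorphism may
delete. A word~$w$ of $n$ classes denotes their composition~$[w]$. From~$w$ we
read off the number~$a_w(k)$ of initial stages needed to remove input material
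of nesting depth~$k$, and the number~$b_w(m)$ of final stages needed to create
output material of nesting depth~$m$. Our main result (Theorem~\ref{thm:main})
says that the power of a chain of bimorphisms depends only on which of the
numbers
\[ n-a_w(k)-b_w(m) \]
are finite, on their values truncated to the range $\{0,1,2\}$, and on whether
the chain can delete or guess whole subtrees. One composition is included in
another if and only if these data are pointwise at most those of the other.
Theorem~\ref{thm:blind} extends this to transducers without look-ahead. As a
consequence we obtain the least power of closedness for every union of the
twenty classes (Theorem~\ref{thm:power}). Table~\ref{tab:results} shows some
instances.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
Class & Least power of closedness & Source\\ \hline
$\ef\XT{snl}$, $\ef\XT{sl}$, $\ef\XTR{sl}$ & 2 & \cite{ad82,fm13,efm17}\\
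$\ef\XTR{l}$ & 3 & \cite{fm13,efm17}\\
$\ef\XT{l}$, $\BM(\lin,\lin)$ & 4 & \cite{dau77,fm13,efm17}\\ \hline
$\ef\XT{nl}\cup\ef\XTR{sl}$ & 4 & Theorem~\ref{thm:power}\\
$\ef\XT{nl}\cup\ef\XT{sl}$ & 5 & Theorem~\ref{thm:power}\\
$\XT{nl}\cup\BM(\ls,\ls)$ & 6 & Theorem~\ref{thm:power}\\
$\XT{nl}\cup\ef\XT{sl}\cup\BM(\ls,\lcs)$ & 7 & Theorem~\ref{thm:power}\\ \hline
\end{tabular}
\caption{Known and new instances of Theorem~\ref{thm:power}.}
\label{tab:results}
\end{table}

Our proofs do not use the earlier composition theorems, but they borrow several
ideas. Moving all erasure to the front of a chain follows~\cite{dau77,fm13}.
Our order of a tree is a variant of the levels of~\cite[Section~6]{fm13} and of
the Horton--Strahler number. Our brackets play the role of the links
of~\cite{fm13,fm16}. The separating transformations combine the counterexample
of~\cite[Section~3.4]{ad82} with the inserted contexts and the nested combs
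of~\cite{fm13}. The main new step is to describe a computation by a sequence of
laminar set families, and to rearrange this sequence for a different chain.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:chains}
introduces the classes and the criterion. We prove that the criterion is
sufficient in Section~\ref{sec:upper} and that it is necessary in
Section~\ref{sec:lower}. Section~\ref{sec:power} determines the least powers of
closedness.

\section{Notation}\label{sec:not}
We write $\nat=\{0,1,\dots\}$ and let $\max\emptyset=0$. The composition
$\tau\cmp\tau'$ of relations applies $\tau$ first. Composition and inversion
extend to classes of relations. A class~$\mathcal C$ is \emph{closed at
power}~$n$ if $\mathcal C^n=\mathcal C^{n+1}$.

The set of trees over a ranked alphabet~$\Sigma$ is~$T_\Sigma$. The positions
$\pos(t)$ of a tree~$t$ are ordered by the prefix order~$\preceq$, with the root
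at the top. The size of~$t$ is~$|t|$, and $t|_p$ is the subtree at~$p$. A
\emph{context} is a tree with exactly one occurrence of the variable~$x_1$, its
\emph{hole}, and $e[t]$ is the result of filling the hole of~$e$ with~$t$. The
context~$x_1$ is \emph{trivial}. The \emph{spine} of a context consists of the
proper ancestors of the hole. The \emph{side trees} at a spine position are its
direct subtrees that do not contain the hole. The context~$e_2$ is a
\emph{segment} of $e_1[e_2[e_3]]$.

All tree homomorphisms in this paper are linear. Thus $h$ assigns to a
symbol~$\gamma$ of rank~$r$ a term~$h(\gamma)$ in which each of
$x_1,\dots,x_r$ occurs at most once. It is \emph{complete}~(c) if each of them
always occurs, and \emph{strict}~(s) if no~$h(\gamma)$ is a variable. The
\emph{types} $\lcs$, $\lc$, $\ls$, and~$\lin$ list the properties that are
required. We call~$h$ \emph{$K$-bounded} if all symbols~$\gamma$ have rank at
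most~$K$ and satisfy $|h(\gamma)|\le K$.

A position~$x$ of a tree~$c$ is \emph{visible} under~$h$ if no proper ancestor
drops the variable that leads to~$x$. In this case $h(c|_x)$ occurs in~$h(c)$ at
a position that we denote by~$h(x)$. The positions of~$h(c)$ that are produced
by the symbol at~$x$ form the \emph{piece} of~$x$. It is empty if $x$ is
invisible or if its symbol is mapped to a variable. Every position of~$h(c)$
lies in the piece of exactly one position, its \emph{owner}.

Regular tree languages are closed under Boolean operations, linear
homomorphisms, and inverse homomorphisms~\cite{gs84}. They are exactly the tree
languages definable in monadic second-order logic (MSO)~\cite{don70,tw68}. For
sets of contexts we treat the hole as a nullary symbol.

A \emph{bimorphism} $B=(\psi,L,\varphi)$ consists of two homomorphisms and a
regular language~$L$ of \emph{center trees}. It computes
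$\{(\psi(c),\varphi(c))\mid c\in L\}$. The class of these relations with $\psi$
of type~$\xi$ and $\varphi$ of type~$\zeta$ is $\BM(\xi,\zeta)$. Each such class
contains the identities and is closed under restricting the domain or the range
to a regular language. A \emph{computation} of a chain of bimorphisms
$B_i=(\psi_i,L_i,\varphi_i)$, $1\le i\le n$, is a sequence
$t_0,c_1,t_1,\dots,c_n,t_n$ with $c_i\in L_i$, $\psi_i(c_i)=t_{i-1}$, and
$\varphi_i(c_i)=t_i$. We call $B_i$ the $i$-th \emph{stage}.

\section{Chains of linear extended top-down tree transducers}\label{sec:chains}
We use the transducers of~\cite{fm13}. A rule $(\ell,q,r)$ for a state~$q$
consists of an input tree~$\ell$ and an output tree~$r$ that may have states at
their leaves. No state occurs twice in~$\ell$ or in~$r$, and each state of~$r$
occurs in~$\ell$. A derivation starts from an initial state and expands
corresponding occurrences of states simultaneously. A state that occurs only
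in~$\ell$ is \emph{deleted}. It is replaced by any tree of its regular
look-ahead language, or by any input tree if there is no look-ahead. The
transducer is \emph{$\varepsilon$-free} if no~$\ell$ is a state, \emph{strict}
if no~$r$ is a state, and \emph{nondeleting} if no state is deleted.

The eight classes with look-ahead are classes of bimorphisms
(see \cite{ad76,mal08} and \cite[Section~3]{fm13}):
\begin{align*}
\ef\XT{snl}&=\BM(\lcs,\lcs) & \ef\XT{nl}&=\BM(\lcs,\lc)\\
\ef\XTR{sl}&=\BM(\lcs,\ls) & \ef\XTR{l}&=\BM(\lcs,\lin)\\
\XT{snl}&=\BM(\lc,\lcs) & \XT{nl}&=\BM(\lc,\lc)\\
\XTR{sl}&=\BM(\lc,\ls) & \XTR{l}&=\BM(\lc,\lin).
\end{align*}
Indeed, the derivation trees of a transducer, with the deleted subtrees
attached, form a center language. Conversely, a center symbol together with a
transition of an automaton for the center language gives a rule. Look-ahead is
never used by nondeleting transducers. The remaining four classes $\ef\XT{sl}$,
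$\ef\XT{l}$, $\XT{sl}$, and $\XT{l}$ delete without look-ahead, and we call them
\emph{blind}.

We regard the sixteen classes $\BM(\xi,\zeta)$ and the four blind classes as
\emph{letters}. A nonempty word $w=Y_1\cdots Y_n$ denotes the class
$[w]=Y_1\cmp\cdots\cmp Y_n$. \emph{Up to and including Theorem~\ref{thm:main},
words contain no blind letters.} The letter $\BM(\xi,\zeta)$ is \emph{erasing}
if $\zeta\in\{\lc,\lin\}$ and \emph{deleting} if $\zeta\in\{\ls,\lin\}$. Its
\emph{mirror image} is $\BM(\zeta,\xi)$. The mirror image~$\bar w$ of a word is
obtained by reversing it and mirroring each letter, so $[\bar w]=[w]^{-1}$.

\begin{definition}\label{df:profile}
A word is \emph{saturated} if it has a deleting letter and, at the same or a
later place, an erasing letter. Let $w$ have length~$n$, and let $k,m\in\nat$.
We let $a_w(k)$ be the least $j\in\{0,\dots,n\}$ such that the prefix of~$w$ of
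length~$j$ is saturated or has at least $k$ erasing letters. If there is no
such~$j$, then $a_w(k)=\infty$. Moreover, $b_w(m)=a_{\bar w}(m)$ and
\[ g_w(k,m)=\begin{cases}
-1&\text{if $a_w(k)=\infty$ or $b_w(m)=\infty$,}\\
\min\bigl\{2,\max\{0,\,n-a_w(k)-b_w(m)\}\bigr\}&\text{otherwise.}
\end{cases}\]
We write $w\le v$ if the following conditions hold.
\begin{itemize}
\item $g_w(k,m)\le g_v(k,m)$ for all $k,m\in\nat$.
\item If $w$ has a deleting letter, then so has~$v$.
\item If $\bar w$ has a deleting letter, then so has~$\bar v$.
\end{itemize}
\end{definition}

The function~$a_w$ is nondecreasing, satisfies $a_w(0)=0$, and is constant for
$k>n$. Hence $w\le v$ can be checked with quadratically many comparisons.

\begin{example}
If $w$ consists of $n$ letters $\XT{nl}$, then $a_w(k)=b_w(k)=k$ for $k\le n$,
and both values are infinite for $k>n$. If $w$ consists of $n$ letters
$\BM(\lin,\lin)$, then $a_w(k)=b_w(k)=1$ for all $k\ge1$. In this case $g_w$ is
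constantly~$2$ exactly if $n\ge4$.
\end{example}

\section{Inclusions between compositions}\label{sec:upper}
In this section we show that $w\le v$ implies $[w]\subseteq[v]$. We extract a
combinatorial schedule from each computation of a chain for~$w$, adapt the
schedule to~$v$, and turn it back into a computation. We begin with a measure
for the material that a chain removes or creates.

\begin{definition}
Let $N\ge1$. The \emph{order} $\ord_N(t)\in\nat$ of a tree is determined as
follows. It is at least~$1$ if and only if $|t|>N$. For $k\ge1$, it is at
least~$k+1$ if and only if $t$ has more than~$N$ pairwise disjoint subtrees of
order at least~$k$. The \emph{level} of a spine position of a context is $1$
plus the maximal order of its side trees. The \emph{order} $\ord_N(e)$ of a
context is the least~$k$ such that at most~$N$ spine positions have a level
above~$k$.
\end{definition}

Orders do not increase when we pass to a subtree or a segment, or when we
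increase~$N$. A context has order~$0$ if and only if its spine has at most~$N$
positions. We define monotone functions on $\nat\cup\{\infty\}$ by
\[ f_{\lcs}(k)=k,\qquad f_{\lc}(k)=k+1,\qquad
f_{\ls}(k)=\begin{cases}0&\text{if }k=0\\ \infty&\text{otherwise,}\end{cases}
\qquad f_{\lin}(k)=\infty. \]
If $\zeta_1,\dots,\zeta_n$ are the output types of the letters of~$w$, then for
$0\le j\le n$
\begin{equation}\label{eq:a}
a_w(k)\le j\iff k\le f_{\zeta_1}(\cdots f_{\zeta_j}(0)\cdots).
\end{equation}

\begin{lemma}[orders]\label{lm:ord}
Let $h$ be a $K$-bounded homomorphism of type~$\zeta$, let $c$ be a tree, and
let $N'=K+K^2N$.
\begin{enumerate}
\item[(a)] For $p\in\pos(h(c))$ we have
$\ord_{N'}(h(c)|_p)\le\max_y\ord_N(c|_y)$, where $y$ ranges over the visible
children of the owner of~$p$ with $p\preceq h(y)$.
\item[(b)] If $\zeta\in\{\lcs,\lc\}$, then $\ord_N(c)\le f_\zeta(\ord_N(h(c)))$.
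\item[(c)] If $e$ and $h(e)$ are contexts, then
$\ord_{N'}(h(e))\le\ord_N(e)\le f_\zeta(\ord_N(h(e)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tree $h(c)|_p$ consists of at most~$K$ positions of one piece and at
most~$K$ trees $h(c|_y)$. We show by induction on $k\ge1$ that if its order is at
least~$k$, then so is the order of some~$c|_y$. For $k=1$, some $h(c|_y)$ has
more than $KN$ positions, so $c|_y$ has more than~$N$. Now suppose that there
are more than~$N'$ disjoint subtrees of order at least~$k$. More than~$N$ of
them lie in the same $h(c|_y)$. The induction hypothesis provides for each of
them a subtree of~$c|_y$ of order at least~$k$ whose image it contains. These
subtrees are disjoint because their images are.

(b) A complete homomorphism maps disjoint subtrees to disjoint subtrees. If
$\ord_N(c)\ge2$, then $h(c)$ therefore has more than~$N$ leaves, and if $h$ is
strict, then $|h(c)|\ge|c|$. Both claims follow by induction on the order.

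(c) A spine position~$x$ of~$e$ owns at most~$K$ spine positions of~$h(e)$, and
all spine positions of~$h(e)$ arise in this way. By~(a), their levels for~$N'$
are at most the level of~$x$ for~$N$. This gives the first inequality. If $h$ is
complete, then the image of a side tree at~$x$ lies in a side tree at a spine
position owned by~$x$. So for $\zeta=\lc$, a position of level above~$k+1$ owns
one of level above~$k$, by~(b). If $h$ is strict, then every spine position owns
a spine position. This settles $\zeta=\ls$, and together with~(b) it settles
$\zeta=\lcs$. For $\zeta=\lin$ there is nothing to show.
\end{proof}

Next we set up a way of comparing the shapes of the trees in a computation. Let
$U$ be a finite nonempty set of \emph{tokens}. Two sets \emph{cross} if they
intersect and neither contains the other. A \emph{bracketing} is a family of
nonempty, pairwise noncrossing subsets of~$U$, called \emph{brackets}, that
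contains~$U$. The \emph{parts} of a bracket are the maximal brackets properly
contained in it and the singletons of its remaining tokens. The \emph{degree} of
a bracketing is the maximal number of parts of a bracket. Inclusion orders a
bracketing~$H$ as a tree~$T(H)$, in which we place each token at the least
bracket containing it.

Conversely, suppose that the tokens are placed at positions of a tree~$t$. The
\emph{token set} of a position consists of the tokens at or below it. The
nonempty token sets form a bracketing~$H(t)$. The positions with token set
$A\in H(t)$ form a path, whose lowest position is the \emph{node} of~$A$. The
\emph{context of~$A$} has its root at the highest position of this path and its
hole at the node of~$A$. A subtree without tokens is \emph{idle}.

A computation is \emph{marked} if the same tokens are placed in all its trees
such that a token at a position~$x$ of~$c_i$ lies in the piece of~$x$ both
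in~$t_{i-1}$ and in~$t_i$. If $x$ has a nonempty token set, then $\psi_i(x)$ and
$\varphi_i(x)$ have the same one. Thus $H(c_i)\subseteq H(t_{i-1})\cap H(t_i)$.

\begin{definition}\label{df:fit}
A \emph{schedule} of length~$n$ and degree~$K$ is a sequence
$(C_0,\dots,C_{n+1})$ of bracketings of degree at most~$K$ such that
$C_1\subseteq C_0$, $C_n\subseteq C_{n+1}$, and every $C_i\cup C_{i+1}$ is a
bracketing. Let $w$ have length~$n$, and let the tokens be placed in trees $t$
and~$u$. The schedule \emph{fits} $(t,u)$ for $w$ and~$N$ if
\begin{enumerate}
\item[(F1)] $C_0=H(t)$, and if the context of $A\in C_0$ in~$t$ has
order~$k$, then $a_w(k)\le n$ and $A\in C_i$ for all $i\le a_w(k)$;
\item[(F2)] if $w$ has no deleting letter and an idle subtree of~$t$ has
order~$k$, then $a_w(k)\le n-1$;
\end{enumerate}
and the same conditions hold for $u$, $\bar w$, and the reversed schedule. All
orders are taken for~$N$.
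\end{definition}

For $\emptyset\ne X\subseteq X'\subseteq U$, let $\dist_H(X,X')$ be the number of
brackets of~$H$ that contain~$X$ but not~$X'$.

\begin{lemma}[distances]\label{lm:dist}\leavevmode
\begin{enumerate}
\item[(a)] Let $C\subseteq H$ be bracketings, and let $C$ have degree at
most~$K$. Then $H$ has degree at most~$K$, and each $A\in C$ is the least
superset in~$C$ of fewer than~$2K$ brackets of~$H$.
\item[(b)] Consider a schedule of length~$n$ and degree~$K$, and let
$R=(2K+1)^{n+2}$. If each of the bracketings $H$ and~$H'$ includes some member of
the schedule, then
\[ \dist_H(X,X')+1\le R\,(\dist_{H'}(X,X')+1). \]
\end{enumerate}
\end{lemma}

\begin{proof}
A bracket of~$H$ with least superset~$A$ in~$C$ is a union of parts of~$A$
in~$C$, and so is each of its own parts. A noncrossing family of nonempty
subsets of a $K$-element set has fewer than~$2K$ members. This proves~(a).

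In the situation of~(a), let a bracket of~$H$ contain~$X$ but not~$X'$. Its least
superset in~$C$ either does not contain~$X'$ or is the least superset of~$X'$
in~$C$. Hence $\dist_C+1\le\dist_H+1\le(2K+1)(\dist_C+1)$. We obtain~(b) by
applying these inequalities to $H$, to~$H'$, and to the unions
$C_i\cup C_{i+1}$.
\end{proof}

To find suitable tokens, we move all erasure and deletion to the front of the
chain. A \emph{substitution}~$\theta$ extends an alphabet~$\Sigma$ by finitely
many unary and nullary \emph{markers}. Each unary marker stands for a nonempty
regular set of nontrivial contexts over~$\Sigma$, and each nullary marker stands
for a nonempty regular subset of~$T_\Sigma$. We write $t\in\theta(s)$ if $t$
arises from~$s$ by replacing all occurrences of markers independently. Such a
replacement divides~$t$ into \emph{blocks}, one for each position of~$s$. The
\emph{anchor} of a block is its lowest spine position if it comes from a unary
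marker, and its root otherwise.

We use the positions of~$s$ as tokens and place them on their anchors. Then
$H(t)=H(s)$. By the \emph{context of} $p\in\pos(s)$ we mean the context in~$t$ of
the token set of~$p$. It is a segment of the block of~$p$ if $p$ carries a unary
marker, and it is trivial otherwise.

The relation~$\theta$ is computed by a bimorphism $(\pi,L_\theta,\iota)$. Here
$L_\theta$ consists of the trees over~$\Sigma$ annotated with a division into
blocks, their spines, and their markers. The homomorphism~$\iota$ forgets the
annotation, and $\pi$ outputs the symbol of~$s$ at each anchor and nothing
elsewhere.

\begin{lemma}[moving a substitution]\label{lm:move}
Let $B=(\psi,L,\varphi)$ have the types $(\xi,\zeta)$, let $\theta$ be a
substitution over its output alphabet, and let $N\ge1$. There are a
substitution~$\theta'$, a bimorphism $B'=(\psi',L',\varphi')$ of the types
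$(\xi,\lcs)$, and a number~$N'$ such that
$B\cmp\theta^{-1}=\theta'^{-1}\cmp B'$. Moreover, for all $(t,u)\in B$ and every
division $u\in\theta(s)$ there are $c'\in L'$ with $\varphi'(c')=s$ and a
division $t\in\theta'(\psi'(c'))$ with the following properties, where orders
in~$u$ are taken for~$N$ and orders in~$t$ for~$N'$.
\begin{enumerate}
\item[(a)] Let $\zeta\in\{\lcs,\lc\}$. If the idle subtrees of~$u$ have order at
most~$k$, then those of~$t$ have order at most~$f_\zeta(k)$. If $u$ has no idle
subtree, then those of~$t$ have order~$0$.
\item[(b)] Every position of~$\psi'(c')$ with a nontrivial context is $\psi'(z)$
for a position~$z$ of~$c'$ such that this context has order at
most~$f_\zeta(k)$, where $k$ is the order of the context of~$\varphi'(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend each center symbol~$\gamma$ by an annotation of~$\varphi(\gamma)$ and
require that the annotated output belongs to~$L_\theta$. This represents
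$B\cmp\theta^{-1}$ as $(\psi,\hat L,\chi)$, where $\chi$ is the annotated
$\varphi$ followed by~$\pi$. Fix a deterministic bottom-up automaton
for~$\hat L$ in which all states are reachable.

Let $E(q,q')$ be the regular set of contexts~$e$ with $\chi(e)=x_1$ that lead
from state~$q'$ at the hole to state~$q$ at the root. The set $\psi(E(q,q'))$
splits into three regular sets: the trivial context, the nontrivial contexts,
and the trees without hole. We represent them by the terms $x_1$,
$\mu_{q,q'}(x_1)$, and~$\nu_{q,q'}$, where $\mu_{q,q'}$ and $\nu_{q,q'}$ are
markers of~$\theta'$. Let $M(q,q')$ consist of those terms that represent a
nonempty set. A further marker~$\nu_q$ stands for the $\psi$-images of the trees
that reach~$q$.

A center symbol of~$B'$ consists of a transition
$\gamma(q_1,\dots,q_r)\to q'$ such that $\chi(\gamma)$ is not a variable, a
\emph{top state}~$q$, a state~$q''$, and terms $\kappa_1\in M(q,q'')$ and
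$\kappa_2\in M(q'',q')$. It has one child for each variable of~$\chi(\gamma)$. Up
to renumbering the variables, its image under~$\varphi'$ is~$\chi(\gamma)$. Its
image under~$\psi'$ is $\kappa_1[\kappa_2[\psi(\gamma)]]$, where each~$x_j$ that
does not occur in~$\chi(\gamma)$ is replaced by~$\nu_{q_j}$. The language~$L'$
requires that the top state of the root is final and that the child for~$x_j$
has top state~$q_j$. The types are as claimed.

Given $c'\in L'$ and $t\in\theta'(\psi'(c'))$, we choose for all terms
$\kappa_1$, $\kappa_2$ and all omitted children contexts and trees with the
recorded states and, where they are visible, with the $\psi$-images prescribed
by~$t$. They assemble to a tree $c\in\hat L$ with $\psi(c)=t$ and
$\chi(c)=\varphi'(c')$.

Conversely, each $c\in\hat L$ has the form $e[\gamma(d_1,\dots,d_r)]$, where
$\chi(e)=x_1$ and $\chi(\gamma)$ is not a variable. Write $e=e_1[e_2]$, where
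$e_2$ starts at the highest spine position at which $\psi$ drops the hole, and
$e_2$ is trivial if there is no such position. Let $\kappa_1$ and~$\kappa_2$
represent $\psi(e_1)$ and~$\psi(e_2)$, and continue with those~$d_j$ for which
$x_j$ occurs in~$\chi(\gamma)$. This yields $c'$ and a division of $t=\psi(c)$,
so the equation holds. For (a) and~(b) we apply this construction to the tree~$c$
that carries the given division of~$u$.

An idle subtree~$t|_p$ lies in a side tree of a block~$\psi(e_1)$, in a
block~$\psi(e_2)$, or in a block~$\psi(d_j)$ with $x_j$ not in~$\chi(\gamma)$. In
each case, the subtrees~$c|_y$ of Lemma~\ref{lm:ord}(a) lie in side trees of~$e$
or in that~$d_j$, so they produce no anchor of~$u$. If $\varphi$ is complete,
their images are idle subtrees of~$u$. Now (a) follows from
Lemma~\ref{lm:ord}(a,b).

A position with a nontrivial context carries the marker of the term~$\kappa_1$ of
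some position~$z$ of~$c'$, so it equals~$\psi'(z)$. Its context is a segment
of~$\psi(e_1)$. Since $\chi(e_1)=\chi(e_2)=x_1$, the term~$\varphi(e_1)$ is a
segment of the context of~$\varphi'(z)$. So (b) follows from
Lemma~\ref{lm:ord}(c).
\end{proof}

\begin{lemma}[decomposition]\label{lm:dec}
Let $\tau\in[w]$, where $w$ has length~$n$. There are a substitution~$\theta$, a
chain~$\rho$ of $n$ bimorphisms, and numbers $K$ and~$N$ such that
$\tau=\theta^{-1}\cmp\rho$ and the following holds. For each $(t,u)\in\tau$ there
are a division $t\in\theta(s)$ and a computation
$s=s_0,c_1,s_1,\dots,c_n,s_n=u$ of~$\rho$, marked by the tokens $\pos(s)$ with at
most~$K$ tokens per position, such that
$(H(t),H(c_1),\dots,H(c_n),H(u))$ is a schedule of degree~$K$ that fits $(t,u)$
for $w$ and~$N$.
\end{lemma}

\begin{proof}
Let $\tau=B_1\cmp\cdots\cmp B_n$, where $B_i$ has the types $(\xi_i,\zeta_i)$.
Starting from the identity~$\theta_n$, Lemma~\ref{lm:move} gives
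$B_i\cmp\theta_i^{-1}=\theta_{i-1}^{-1}\cmp B_i'$ for $i=n,\dots,1$. Let
$\theta=\theta_0$ and $\rho=B_1'\cmp\cdots\cmp B_n'$. If
$t=t_0,t_1,\dots,t_n=u$ are the trees of a computation of the original chain,
then the same lemma provides the trees $c_i$ and~$s_i$ and divisions
$t_i\in\theta_i(s_i)$.

We move each token from~$s_{i-1}$ to its owner~$x$ in~$c_i$, and from there
to~$\varphi_i'(x)$. As $\varphi_i'$ is strict and complete, this marks the
computation. The number of tokens per position grows by a bounded factor in each
stage. With Lemma~\ref{lm:dist}(a), the displayed sequence
$(C_0,\dots,C_{n+1})$ is thus a schedule of bounded degree. In the following
inductions the threshold of the orders increases finitely often, independently
of $(t,u)$, and $N$ is the largest threshold used.

We first consider~$t$. Let $A$ be the token set of $p_0\in\pos(s_0)$. As long as
$p_{i-1}$ has a nontrivial context in $t_{i-1}\in\theta_{i-1}(s_{i-1})$, we take
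$z$ from Lemma~\ref{lm:move}(b) and put $p_i=\varphi_i'(z)$. The process stops at
some~$p_j$ with a trivial context, because all contexts for~$\theta_n$ are
trivial. All these positions have the token set~$A$, so $A\in C_0,\dots,C_j$. The
context of~$A$ in~$t$ has order at most
$f_{\zeta_1}(\cdots f_{\zeta_j}(0)\cdots)$, and~\eqref{eq:a} gives~(F1). If $w$
has no deleting letter, then Lemma~\ref{lm:move}(a) shows that the idle subtrees
of~$t_{n-1}$ have order~$0$, and that those of~$t$ have order at most
$f_{\zeta_1}(\cdots f_{\zeta_{n-1}}(0)\cdots)$. This gives~(F2).

Now we consider~$u$. Let $A\in H(s_i)$ with $i\ge1$. If $A\notin C_i$, then no
position with token set~$A$ is the root of an output piece. These positions then
lie in a single piece, so the context of~$A$ has order~$0$. If $A\in C_i$, let
$e$ be its context in~$c_i$. Then $\psi_i'(e)$ is a segment of the context of~$A$
in~$s_{i-1}$. The context of~$A$ in~$s_i$ is $\varphi_i'(e)$, extended by spine
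positions from at most two pieces. By Lemma~\ref{lm:ord}(c), order~$k$
in~$s_{i-1}$ implies order at most~$f_{\xi_i}(k)$ in~$s_i$. All contexts in~$s_0$
are trivial. So if $j\le n$ is maximal with $A\in C_{n+1-j},\dots,C_{n+1}$, then
the context of~$A$ in~$u$ has order at most
$f_{\xi_n}(\cdots f_{\xi_{n+1-j}}(0)\cdots)$. This is (F1) for~$u$.

Finally, let $\bar w$ have no deleting letter, so that all~$\psi_i'$ are
complete. They map idle subtrees to idle subtrees. In particular $c_1$ has none,
and the idle subtrees of~$s_1$ have order~$0$ by Lemma~\ref{lm:ord}(a). By
Lemma~\ref{lm:ord}(a,b), those of~$u$ have order at most
$f_{\xi_n}(\cdots f_{\xi_2}(0)\cdots)$. This is (F2) for~$u$.
\end{proof}

The next lemma explains why $g_w$ is truncated at~$2$. It is a combinatorial
counterpart of the theorem of Arnold and Dauchet that $\BM(\lcs,\lcs)$ is closed
at power~$2$~\cite{ad82}.

\begin{lemma}[thinning]\label{lm:thin}
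For all $n$ and~$K$ there is~$K'$ with the following property. In every schedule
of length~$n$ and degree~$K$, each~$C_j$ includes bracketings $C_j^0$ and~$C_j^1$
of degree at most~$K'$ such that no bracket of any~$C_j^0$ crosses a bracket of
any~$C_{j'}^1$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lm:dist}, and let $d(X)$ be the number of brackets
of~$C_0$ that contain~$X$. For $X\subseteq X'$ we have
$d(X)-d(X')=\dist_{C_0}(X,X')$. For $b\in\{0,1\}$, let $C_j^b$ consist of~$U$ and
all $A\in C_j$ with $\lfloor d(A)/(2R)\rfloor\equiv2b\pmod4$.

Suppose that $A\in C_j$ and $A'\in C_{j'}$ cross. Every bracket of~$C_{j'}$ that
contains~$A$ also contains~$A'$, so $\dist_{C_{j'}}(A,A\cup A')=0$. Hence
$0\le d(A)-d(A\cup A')<R$. The same holds for~$A'$, so $|d(A)-d(A')|<R$. This is
impossible if $A\in C_j^0$ and $A'\in C_{j'}^1$.

Along a downward edge of~$T(C_j)$, the value of~$d$ grows by less than~$2R$. So
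along a downward path that avoids~$C_j^b$ it grows by less than~$6R$ in total. By
Lemma~\ref{lm:dist}(b), such a path has at most~$6R^2$ brackets. Thus
$K'=K^{6R^2+1}$ suffices.
\end{proof}

\begin{lemma}[rescheduling]\label{lm:res}
Let $w\le v$. For every~$K$ there is~$K'$ such that, whenever a schedule of
degree~$K$ fits $(t,u)$ for $w$ and~$N$, some schedule of degree~$K'$ fits $(t,u)$
for $v$ and~$N$.
\end{lemma}

\begin{proof}
Let $n$ and~$n'$ be the lengths of $w$ and~$v$, and let $(C_0,\dots,C_{n+1})$ be
the given schedule. From $g_w(k,0)\le g_v(k,0)$ we see that $a_w(k)\le n$ implies
$a_v(k)\le n'$, and that $a_w(k)\le n-1$ implies $a_v(k)\le n'-1$. The same holds
for $b_w$ and~$b_v$. In particular, (F2) carries over to~$v$ on both sides.
Moreover, if $a_w(k)$ and $b_w(m)$ are finite and $g\in\{0,1\}$, then
\begin{equation}\label{eq:gap}
a_v(k)+b_v(m)\ge n'-g\quad\Longrightarrow\quad a_w(k)+b_w(m)\ge n-g.
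\end{equation}
Let $k(A)$ be the order of the context of $A\in C_0$ in~$t$, and let $m(A')$ be
the order of the context of $A'\in C_{n+1}$ in~$u$. The brackets that (F1)
prescribes for stage $i\in\{1,\dots,n'\}$ of the new schedule are
\[ F_i=\{A\in C_0\mid a_v(k(A))\ge i\}\cup
\{A'\in C_{n+1}\mid b_v(m(A'))\ge n'+1-i\}. \]
Below, $A$ and~$A'$ denote brackets of the first and the second kind. We put
$F_0=F_{n'+1}=\emptyset$.

No two brackets of $F_i\cup F_{i+1}$ cross. This is clear if they are of the same
kind. Otherwise $a_v(k(A))+b_v(m(A'))\ge n'$. For $a=a_w(k(A))$ we then have
$a+b_w(m(A'))\ge n$ by~\eqref{eq:gap}. Hence $A\in C_a$ and $A'\in C_{a+1}$, so
they do not cross. If $A'\in F_1$, then \eqref{eq:gap} with $k=0$ gives
$b_w(m(A'))=n$, so $A'\in C_1$. Thus $F_1\subseteq C_0$, and symmetrically
$F_{n'}\subseteq C_{n+1}$.

It remains to add brackets that make the degree bounded. Fix~$i$. Let $a^*$ be
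the least finite value~$a_w(k)$ with $a_v(k)\ge i-1$, and let $b^*$ be the least
finite value~$b_w(m)$ with $b_v(m)\ge n'-i$. In either case we take~$n$ if there
is no such value. By~\eqref{eq:gap} we have $a^*+b^*\ge n-1$. So there is
$j(i)\in\{1,\dots,n\}$ with
\[ n-b^*\le j(i)\le a^*+1. \]
Every~$A$ in $F_{i-1}\cup F_i\cup F_{i+1}$ satisfies $a_w(k(A))\ge a^*$ and thus
belongs to~$C_{j(i)-1}$. Likewise every~$A'$ in this union belongs
to~$C_{j(i)+1}$. So no bracket of the union crosses a bracket of~$C_{j(i)}$. For
$i=1$ we have $a^*=0$ and hence $j(1)=1$. Similarly, $j(n')=n$.

With Lemma~\ref{lm:thin} we now define $C_0'=C_0$, $C'_{n'+1}=C_{n+1}$, and
\[ C_i'=F_i\cup C_{j(i)}^{\,i\bmod2}\qquad(1\le i\le n'). \]
We have shown that consecutive members have no crossing brackets, that
$C_1'\subseteq C_0'$, and that $C'_{n'}\subseteq C'_{n'+1}$. The degrees are at
most~$K'$ by Lemma~\ref{lm:dist}(a), and (F1) holds on both sides by the choice
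of the~$F_i$.
\end{proof}

We now turn schedules into computations. At first we only ask that the required
computations exist, and we allow the chain to compute further pairs.

\begin{lemma}[construction]\label{lm:con}
Let $v$ have length~$n$. For all $K$, $N$, $\Sigma$, and~$\Delta$ there is a chain
$V_1,\dots,V_n$ of the types given by~$v$ with the following property. If a
schedule $(C_0,\dots,C_{n+1})$ of degree~$K$ fits
$(t,u)\in T_\Sigma\times T_\Delta$ for $v$ and~$N$, then the chain has a marked
computation from~$t$ to~$u$ that extends the given placements and satisfies
$H(c_i)=C_i$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $v$, $K$, $N$, $\Sigma$, and~$\Delta$.
It suffices to construct unlabeled trees $t_i$ and~$c_i$ of bounded rank, together
with input and output terms of bounded size and of the right types for all center
positions. We then label $t_0$ and~$t_n$ like $t$ and~$u$, the positions of the
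other~$t_i$ by their ranks, and the center positions by their pairs of terms. The
bimorphism~$V_i$ has all admissible pairs within the bound as center symbols and
accepts all center trees.

We start with $c_i=T(C_i)$ and $t_i=T(C_i\cup C_{i+1})$. The piece of $A\in C_i$
in $t_{i-1}$ or~$t_i$ consists of the brackets whose least superset in~$C_i$
is~$A$. By Lemma~\ref{lm:dist}(a) this is a marked computation with bounded,
strict, and complete terms. It has the following property.
\begin{enumerate}
\item[$(*)$] For $A\in C_i$, the highest position of~$c_i$ with token set~$A$ is
mapped to the highest such positions of $t_{i-1}$ and~$t_i$.
\end{enumerate}
We obtain~$t$ from~$t_0$ by adding the contexts and the idle subtrees and ordering
the children suitably. We describe what the stages do with these additional
positions. Orders and levels always refer to~$t$. There are four operations.
\begin{itemize}
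\item A position is \emph{copied} by a new center position whose two pieces are
single positions. This happens unless we say otherwise.
\item A position is \emph{absorbed} by adding it to an adjacent input piece.
\item In an erasing stage, a position is \emph{erased} by a new center position
whose output term is the variable for one chosen child. The subtrees at the other
children are absorbed or deleted.
\item In a deleting stage, a subtree is \emph{deleted} by reproducing it in the
center tree, with constants as output terms, and omitting its variable from the
output term of its parent.
\end{itemize}

\emph{Idle subtrees.} The first deleting stage, if there is one, deletes all idle
subtrees. Until then, a side tree of a copied spine position stays with that
position. An idle subtree that hangs from the input piece of $A\in C_i$ becomes an
additional direct subtree at the node of~$A$, both in~$c_i$ and in~$t_i$. Since
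there are only $n$ stages and the pieces are bounded, the ranks remain bounded.

As long as they are not deleted, we ensure that the idle subtrees of order at
most~$r$ have bounded size after the $r$-th erasing stage. For $r=0$ this holds at
the start. Let $r\ge1$, and consider an idle subtree that is maximal among those
of order~$r$. Its positions with subtrees of order~$r$ form a prefix-closed set
with at most~$N$ leaves. All but fewer than~$2N$ of them have exactly one child in
this set. The $r$-th erasing stage erases these positions and chooses that child.
The other direct subtrees have smaller order, so they are bounded by now. Hence
the pieces and the resulting subtree are bounded.

If $v$ has no deleting letter, then (F2) shows that all idle subtrees have bounded
size in~$t_{n-1}$. Stage~$n$ then absorbs them into the pieces of their parents.

\emph{Contexts.} Let the context of $A\in C_0$ have order~$k$, and let $j\le n$ be
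maximal with $A\in C_0,\dots,C_j$. By~(F1) we have $a_v(k)\le j$. In
$t_0,c_1,\dots,c_j,t_j$ we keep what remains of the context directly above the
previously highest position with token set~$A$. This is consistent by~$(*)$. Among
the first $j$ stages, the $r$-th erasing stage erases the spine positions of
level~$r$, whose side trees are bounded by then. An erasing stage that does not
precede the first deleting stage erases all spine positions, since their side
trees are deleted. By the definition of~$a_v(k)$, at most~$N$ spine positions
remain after stage~$a_v(k)$.

If $j<n$, then stage~$j+1$ absorbs the remaining spine positions into the piece
that contains the position directly below them. If $j=n$ and stage~$n$ is not
erasing, then $a_v(k)<n$, and stage~$n$ absorbs them in the same way instead of
copying them. If $j=n$ and stage~$n$ is erasing, then it erases all remaining
spine positions. Their side trees are deleted or bounded, as shown above.

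Now $t_0$ has the shape of~$t$, and $t_n$ is unchanged. All input terms are still
strict and complete, and the output terms have the types prescribed by~$v$.
Property~$(*)$ still holds. Indeed, for $A\in C_i$ the new positions with token
set~$A$ in $t_{i-1}$ and~$t_i$ are owned by center positions with token set~$A$.
Also, the node of~$A$ in~$c_i$ still owns the nodes of~$A$ in $t_{i-1}$ and~$t_i$.
These two properties and boundedness are all that the construction used. So we can
apply its mirror image to add the contexts and idle subtrees of~$u$. This leaves
$t_0$ and the types of the output terms unchanged, and it gives the input terms
the types prescribed by~$v$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $w\le v$, then $[w]\subseteq[v]$.
\end{theorem}

\begin{proof}
Let $\tau\in[w]$, and write $\tau=\theta^{-1}\cmp\rho$ as in Lemma~\ref{lm:dec}.
Lemmas \ref{lm:res} and~\ref{lm:con} give a chain~$V$ of the types in~$v$. For
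each $(t,u)\in\tau$ we have a tree~$s$ and three computations marked by~$\pos(s)$:
one of~$\theta$ from $s$ to~$t$, one of~$\rho$ from $s$ to~$u$, and one of~$V$
from $t$ to~$u$. Their placements agree on $s$, $t$, and~$u$. We exclude the
unwanted computations of~$V$ by letting every tree carry a description of~$s$.

Fix a number~$J$. In a \emph{coded tree}, each position additionally carries a
list of at most~$J$ tokens. Each token has a symbol from the alphabet of~$s$ and
as many \emph{addresses} as the rank of that symbol. An address is a sequence of
at most~$J$ moves, each to the parent or to a child with a given number, followed
by an index into a token list. The moves are executed in~$T(H)$, where $H$ is the
bracketing of the coded tree and children are ordered from left to right. Coded
trees are trees over a finite alphabet. The \emph{graph} of a coded tree has the
labeled tokens as vertices. It has an edge numbered~$i$ from each token to the
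target of its $i$-th address, if this target exists. The nodes of the brackets are
the positions that carry a token or have two direct subtrees that are not idle.
Hence the graph is MSO definable in the coded tree.

Every bimorphism~$B$ has a version~$\tilde B$ on coded trees with the same types.
A center symbol of~$\tilde B$ consists of a center symbol of~$B$, token lists for
the nonvariable positions of its two terms, and a bijection between the tokens on
the two sides. A center tree is accepted if its projection is accepted by~$B$, all
its positions with tokens are visible on both sides, and the union of the
bijections is an isomorphism between the graphs of the input and the output. The
two homomorphic images of a center tree are MSO definable in finitely many copies
of it. So these conditions are MSO definable, and the center language is regular.

Let $S$ be the regular set of coded trees that describe themselves. In such a tree
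each position has one token, with the symbol of that position, and the $i$-th
address leads to the $i$-th child. Let $L_{\mathrm{in}}$ and $L_{\mathrm{out}}$ be
the images of~$S$ under $\tilde\theta$ and~$\tilde\rho$. Both are regular. We
restrict the domain of the chain~$\tilde V$ to~$L_{\mathrm{in}}$ and its range
to~$L_{\mathrm{out}}$, and we let its first input homomorphism and its last output
homomorphism forget the tokens. The resulting relation~$\hat\tau$ belongs
to~$[v]$.

Let $(t,u)\in\hat\tau$. The graph of the coded input is a tree~$s$ with
$t\in\theta(s)$, and the graph of the coded output is a tree~$s'$ with
$(s',u)\in\rho$. Each stage preserves the graph, so $s=s'$ and $(t,u)\in\tau$.

Conversely, let $(t,u)\in\tau$, and take the three marked computations above. If
$z$ is a child of~$y$ in~$s$, then $\dist_H(\{y\},\{y,z\})$ and
$\dist_H(\{z\},\{y,z\})$ are at most~$1$ for $H=H(s)$. The bracketing of every
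tree in the three computations includes a member of the old or the new schedule,
and both schedules start with~$H(s)$. By Lemma~\ref{lm:dist}, the distance between
$y$ and~$z$ in each of the trees~$T(H)$ and the number of tokens per position are
bounded independently of $(t,u)$. If $J$ is chosen above these bounds, then each
tree can be coded so that its graph is~$s$. Hence $(t,u)\in\hat\tau$.
\end{proof}

\section{Necessity of the criterion}\label{sec:lower}
For each condition in Definition~\ref{df:profile} we give a transformation that
detects it. We use binary symbols $\sigma$ and~$\beta$, a unary symbol~$\gamma$,
and a nullary symbol~$\alpha$.

\begin{lemma}\label{lm:del}
The relation $T_{\{\beta,\alpha\}}\times\{\alpha\}$ belongs to~$[v]$ if and only if
$v$ has a deleting letter.
\end{lemma}

\begin{proof}
The relation belongs to $\BM(\lcs,\ls)$. Conversely, let it belong to~$[v]$, and
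apply Lemma~\ref{lm:dec}. The output has one position, so there are at most~$K$
tokens. In a complete binary input tree, one of the $2^K$ subtrees at depth~$K$ is
therefore idle. If the input is high enough, the order of this subtree exceeds the
length of~$v$. By~(F2), $v$ has a deleting letter.
\end{proof}

We write $\langle t\rangle=t$ and
$\langle t_1,\dots,t_r\rangle=\sigma(t_1,\langle t_2,\dots,t_r\rangle)$. For odd
$M\ge3$ and trees $y_1,\dots,y_M$ of the form~$\gamma^\ell(\alpha)$, let
\begin{align*}
P&=\langle\sigma(y_1,y_2),\sigma(y_3,y_4),\dots,\sigma(y_{M-2},y_{M-1}),y_M\rangle,\\
Q&=\langle y_1,\sigma(y_2,y_3),\sigma(y_4,y_5),\dots,\sigma(y_{M-1},y_M)\rangle.
\end{align*}
We call the displayed subtrees $\sigma(y_j,y_{j+1})$ \emph{couples}. Let $\rho_2$
consist of all pairs $(P,Q)$, let $\rho_1$ consist of those with $M=3$, and let
$\rho_0$ consist of the pairs $(P,P)$ with $M=3$. Then
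$\rho_1\in\BM(\lcs,\lcs)$. Using the intermediate tree
$\langle y_1,\dots,y_M\rangle$ we also get $\rho_2\in\BM(\lcs,\lcs)^2$.

Let $D_0=\{x_1\}$, and let $D_{k+1}$ consist of all concatenations of zero or more
contexts $\beta(x_1,e[\alpha])$ with $e\in D_k$. The relation~$\tau_{k,m,g}$ is
obtained from~$\rho_g$ by inserting an arbitrary context of~$D_k$ above each couple
of the input and an arbitrary context of~$D_m$ above each couple of the output.

\begin{lemma}\label{lm:wit}
Let $g\in\{0,1,2\}$ and $k,m\in\nat$, where $m=0$ if $g=0$. Then
$\tau_{k,m,g}\in[v]$ if and only if $g_v(k,m)\ge g$.
\end{lemma}

\begin{proof}
Let $n$ be the length of~$v$, and let $a=a_v(k)$ and $b=b_v(m)$.

If $g_v(k,m)\ge g$, then $n\ge a+g+b$. An erasing stage can simultaneously replace
all occurrences of $\beta(x_1,\alpha)$ by~$x_1$, which maps $D_{i+1}$ into~$D_i$. A
deleting stage can replace $\beta(x_1,x_2)$ by a new unary symbol, which the same
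or a later stage can erase. So the first $a$ stages can remove the contexts
of~$D_k$, and symmetrically the last $b$ stages can insert those of~$D_m$. The
stages in between transform $P$ into~$Q$ if $g\ge1$. Restricting the domain and the
range to the appropriate regular languages gives exactly~$\tau_{k,m,g}$.

Conversely, let $\tau_{k,m,g}\in[v]$. Take $\theta$, $\rho$, $K$, and~$N$ from
Lemma~\ref{lm:dec}, and take $R$ from Lemma~\ref{lm:dist}. Fix an odd $M>K+1$ if
$g=2$, and let $M=3$ otherwise. Let $e_0=x_1$, and let $e_{i+1}$ be the
concatenation of $2R(N+2)$ copies of $\beta(x_1,e_i[\alpha])$. By induction,
$e_i[\alpha]$ has order at least~$i$, and so has each segment of~$e_i$ with more
than~$N$ spine positions. We consider only those pairs $(t,u)\in\tau_{k,m,g}$ with
this~$M$ in which all inserted contexts are $e_k$ in the input and $e_m$ in the
output. Only $y_1,\dots,y_M$ vary.

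\emph{Claim.} If all~$y_j$ are long enough, then the marked computation of
Lemma~\ref{lm:dec} has, for each~$j$, a token~$z_j$ that lies in~$y_j$ both in~$t$
and in~$u$.

The relation $\theta^{-1}\cmp\rho$ preserves the number of symbols~$\gamma$. So if
a marker occurs in a tree of the domain of~$\rho$, then all its blocks have the same
number of these symbols. Let $K_1\ge1$ bound these finitely many numbers. Give a
token the color~$j$ if its anchor lies in the subtree~$y_j$ of~$t$, and the
color~$0$ if there is no such~$j$. Let $n_j$ be the number of tokens of color~$j$.
Blocks are connected, so at most one block meets~$y_j$ and has its anchor
outside~$y_j$. Consequently,
\begin{equation}\label{eq:count}
|y_j|-1\le K_1(n_j+1).
\end{equation}
Annotate each position of~$u$ with its number of tokens of each color. Let
$\Lambda$ be the set of the annotated outputs for all pairs under consideration, all
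divisions $t\in\theta(s)$, and all marked computations of~$\rho$ from $s$ to~$u$
with at most~$K$ tokens per position. This set is regular. Indeed, the inputs with
their divisions and colors form a regular set because $M$ is fixed. We apply~$\pi$
to this set, and then the bimorphisms of~$\rho$ with token counts added to their
center symbols. Finally we intersect with the regular set of outputs of the chosen
form. Every tree of~$\Lambda$ satisfies~\eqref{eq:count}. If $y_j$ is longer than a
pumping constant of~$\Lambda$ and has no token of color~$j$ in~$u$, then pumping
inside~$y_j$ violates~\eqref{eq:count}. This proves the claim.

Fix such a computation, with the schedule $(C_0,\dots,C_{n+1})$, and let
$Z=\{z_1,\dots,z_M\}$. Let $X=\{z_j,z_{j+1}\}$ belong to a couple of the input. For
a bracketing~$H$, let $r(H)$ be the number of its brackets~$A$ with $A\cap Z=X$.
The brackets that contain~$X$ are linearly ordered, so
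\[ r(H)=\min_{z\in Z\setminus X}\dist_H(X,X\cup\{z\}). \]
If $g\ge1$, then $r(C_{n+1})=0$, because $y_{j+1}$ and~$y_{j+2}$ form a couple of
the output. If $g=m=0$, then $r(C_{n+1})=1$. In both cases Lemma~\ref{lm:dist}(b)
gives $r(C_0)<2R$.

If $k\ge1$, then at least $N+2$ consecutive spine positions of the context~$e_k$
above this couple therefore have the same token set~$A$. We have $A\cap Z=X$, and
the context of~$A$ has order at least~$k$. For $k=0$ the token set of the couple has
these two properties. By~(F1), $a$ is finite and $A\in C_a$. This completes the case
$g=0$.

Let $g\ge1$. By the symmetric argument, $b$ is finite, and for each couple
$\sigma(y_j,y_{j+1})$ of the output there is a bracket that meets~$Z$ in
$\{z_j,z_{j+1}\}$ and belongs to $C_{n+1-b},\dots,C_{n+1}$. If $a+b\ge n$, then
$C_a\cup C_{a+1}$ contains brackets that meet~$Z$ in $\{z_1,z_2\}$ and in
$\{z_2,z_3\}$. They cross, which is impossible. Hence $n-a-b\ge1$.

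Finally, let $g=2$, and assume that $a+b=n-1$. For every $j<M$, either $C_a$
or~$C_{a+2}$ has a bracket that meets~$Z$ in $\{z_j,z_{j+1}\}$. A set that contains
at least two but not all tokens of~$Z$ contains exactly one of $z_j$ and~$z_{j+1}$
for some~$j$. It then crosses the corresponding bracket, so it does not belong
to~$C_{a+1}$. Therefore the least bracket of~$C_{a+1}$ that contains~$Z$ has at
least $M>K$ parts. This contradiction shows that $n-a-b\ge2$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
For all nonempty words $w$ and~$v$ over the sixteen classes of linear bimorphisms,
\[ [w]\subseteq[v]\iff w\le v. \]
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:upper}. Let $[w]\subseteq[v]$, so that also
$[\bar w]\subseteq[\bar v]$. Lemma~\ref{lm:del} gives the two conditions on deleting
letters. By Lemma~\ref{lm:wit} with $g=0$, applied to both inclusions, $a_v(k)$ is
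finite if $a_w(k)$ is, and $b_v(m)$ is finite if $b_w(m)$ is. So $g_w(k,m)\ge0$
implies $g_v(k,m)\ge0$. The same lemma with $g=1,2$ gives the remaining
inequalities.
\end{proof}

From now on words may contain blind letters. We obtain~$w^+$ from~$w$ by adding
look-ahead to every blind letter. The word~$w^-$ is defined in the same way, except
that a blind \emph{first} letter is replaced by its nondeleting version. For a
transformation~$\tau$, let $\tau^\bullet$ be obtained by replacing the root symbol
of each input tree by a marked copy of that symbol.

\begin{theorem}[without look-ahead]\label{thm:blind}
Let $w$ and~$v$ be nonempty words over the twenty letters.
\begin{enumerate}
\item[(a)] $\tau^\bullet\in[v]$ if and only if $\tau\in[v^-]$.
\item[(b)] If the first letter of~$v$ is blind, then $[w]\subseteq[v]$ if and only
if $w^-\le v^-$.
\item[(c)] Otherwise, $[w]\subseteq[v]$ if and only if $w^+\le v^+$.
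\end{enumerate}
\end{theorem}

\begin{proof}
Let $\QR$ be the class of finite-state relabelings. The usual product construction
gives $Y\cmp\QR\subseteq Y$ for every letter~$Y$, and $\QR\cmp Y\subseteq Y$ if $Y$
is not blind. For blind~$Y$ we have $Y^+\subseteq\QR\cmp Y$. As in~\cite{eng77}, the
relabeling records at each position the look-ahead languages that contain the
subtree, and the rules read the root of each subtree that they delete. It follows
that adding look-ahead to a letter other than the first does not change the class,
and that
\[ [w^-]\subseteq[w]\subseteq[w^+]\subseteq\QR\cmp[w]. \]
In case~(c) we have $[v]=[v^+]=\QR\cmp[v]$. So $[w]\subseteq[v]$ is equivalent to
$[w^+]\subseteq[v^+]$, and Theorem~\ref{thm:main} applies.

Let $\CUT$ contain, for each alphabet, the relation that replaces any number of
disjoint subtrees by a new nullary symbol~$\top$. For blind~$Y$ we have
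$Y=\CUT\cmp Y^-$. For one inclusion we replace the deleted states by~$\top$. For the
other we replace the occurrences of~$\top$ by new deleted states, except that a
left-hand side~$\top$ is replaced by all trees $\delta(q_1,\dots,q_r)$ with an input
symbol~$\delta$ and new deleted states. Doing both shows that we may assume that
only proper subtrees of the input are deleted.

For~(a), marking and unmarking the root are relabelings, so $\tau\in[v^-]$ is
equivalent to $\tau^\bullet\in[v^-]$. It remains to treat $\tau^\bullet\in[v]$ with
a blind first letter. Suppose that the first stage deletes a subtree in a successful
computation of the whole chain. We can replace this subtree by a copy of the entire
input. Then the domain of~$\tau^\bullet$ contains a tree with a marked symbol below
the root, which is false. So the deleting rules of the first stage can be removed,
and $\tau^\bullet\in[v^-]$.

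For~(b), let first $[w^-]\subseteq[v^-]$. Then
$[w]\subseteq\CUT\cmp[w^-]\subseteq\CUT\cmp[v^-]=[v]$. Conversely, let
$[w]\subseteq[v]$ and $\tau\in[w^-]$. By~(a) we have $\tau^\bullet\in[w]\subseteq[v]$
and hence $\tau\in[v^-]$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

We illustrate the criterion inside the infinite hierarchies, where \cite{fm13} shows
that the powers with and without look-ahead interleave.

\begin{corollary}
Let $i,j,n\ge1$.
\begin{enumerate}
\item[(a)] $\XT{l}^n\subsetneq(\XTR{l})^n$, whereas $\XT{sl}^n=(\XTR{sl})^n$ for
$n\ge2$.
\item[(b)] $\XT{snl}^i\cmp\ef\XT{nl}^j\subseteq\XT{nl}^n$ if and only if
$n\ge\max\{i,j,2\}$.
\item[(c)] $\ef\XT{nl}^j\cmp\XT{snl}^i\subseteq\XT{nl}^n$ if and only if $n\ge i+j$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $v$ consist of $n$ letters $\XT{l}$. For $n=1$ the word~$v^-$ has no
deleting letter. For $n\ge2$ we have $g_{v^+}(2,n-2)=1$ and $g_{v^-}(2,n-2)=0$. If
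$v$ consists of $n\ge2$ letters $\XT{sl}$, then $v^+$ and~$v^-$ have the same input
types, no erasing letter, and a deleting letter. So $v^+\le v^-$.

(b) For the word~$w$ on the left, $g_w(k,m)\ge0$ exactly if $k\le j$ and $m\le i$.
We have $g_w(0,0)=2$, and for $1\le k\le j$ and $1\le m\le i$ we have
$g_w(k,0)=\min\{2,j-k\}$, $g_w(0,m)=\min\{2,i-m\}$, and $g_w(k,m)=0$. The claim
follows by comparing with the truncation of $n-k-m$ for $k,m\le n$.

(c) The word~$w$ on the left has $g_w(j,i-1)=1$, which forces $n\ge i+j$. The
converse is obvious.
\end{proof}

\section{Least power of closedness}\label{sec:power}
Let $\mathcal S$ be a nonempty set of letters, and let $\mathcal C$ be the union of
these classes. Then $\mathcal C^n$ is the union of all~$[w]$ with
$w\in\mathcal S^n$. A blind letter counts as deleting, and it counts as erasing if
its version with look-ahead is erasing.

We put $p=0$ if $\mathcal S$ has no erasing letter. Otherwise $p$ is the least
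length of a word~$x$ over~$\mathcal S$ for which $x^-$ is saturated, and $p=\infty$
if there is no such word. Table~\ref{tab:p} lists the resulting values. The
value~$3$ arises because a blind letter has to be preceded by another letter in
order to remain deleting in~$x^-$. We define~$q$ in the same way from the mirror
images of the letters~$Y^+$ with $Y\in\mathcal S$. None of these is blind, so
$q\in\{0,1,2,\infty\}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}\hline
First condition that holds for $\mathcal S$ & $p$\\ \hline
no letter is erasing & 0\\
no letter is deleting & $\infty$\\
some letter that is not blind is both deleting and erasing & 1\\
some deleting letter is not blind, or some blind letter is erasing & 2\\
none of the above & 3\\ \hline
\end{tabular}
\caption{The value of $p$ in Theorem~\ref{thm:power}.}
\label{tab:p}
\end{table}

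\begin{theorem}\label{thm:power}
If $p$ and~$q$ are finite, then the least power at which $\mathcal C$ is closed
under composition is $p+q+2$. Otherwise $\mathcal C^n\subsetneq\mathcal C^{n+1}$ for
all $n\ge1$.
\end{theorem}

\begin{proof}
Let $p=\infty$. By Lemma~\ref{lm:wit}, the relation $\tau_{n+1,0,0}$ is computed by
$n+1$ erasing stages. It is not computed by $n$ stages from~$\mathcal S$, since none
of them is deleting. If $q=\infty$, we argue in the same way with the inverse
relation and the inclusions $[w^-]\subseteq[w]\subseteq[w^+]$.

Now let $p$ and~$q$ be finite. Choose words $x$ and~$x'$ over~$\mathcal S$ of lengths
$p$ and~$q$ such that $x^-$ and the mirror image of~$x'^+$ are saturated unless they
are empty. Choose $Y_1,Y_2\in\mathcal S$ such that the mirror image of~$Y_1^+$ is
deleting if this is possible, and $Y_2$ is deleting if this is possible. Let
$v=xY_1Y_2x'$.

Consider any word~$w$ over~$\mathcal S$ and any $k,m$ with $g_{w^+}(k,m)\ge0$. If
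$p=0$, then $k=0$, and if $q=0$, then $m=0$. In all cases $a_{v^-}(k)\le p$ and
$b_{v^-}(m)\le q$, so $g_{v^-}(k,m)=2$. By the choice of $Y_1$ and~$Y_2$ we obtain
$w^+\le v^-$. Hence $[w]\subseteq[w^+]\subseteq[v^-]\subseteq[v]$, and $\mathcal C$
is closed at power $p+q+2$.

For minimality, let $n=p+q+1$. Put $k=n+1$ if $p>0$ and $k=0$ otherwise, and
define~$m$ from~$q$ in the same way. Let $\tau=\tau_{k,m,2}$. By Lemma~\ref{lm:wit}
and Theorem~\ref{thm:blind}(a), we have
$\tau^\bullet\in[v]\subseteq\mathcal C^{n+1}$. Every $w\in\mathcal S^n$ satisfies
$a_{w^-}(k)\ge p$ and $b_{w^-}(m)\ge q$, because it has at most $n$ letters and $p$
and~$q$ are minimal. So $g_{w^-}(k,m)\le1$, and the same two results give
$\tau^\bullet\notin[w]$. Thus $\mathcal C^n\ne\mathcal C^{n+1}$, which also excludes
closedness at any smaller power.
\end{proof}

For a single class, Theorem~\ref{thm:power} gives the values
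of~\cite{ad82,dau77,efm17,fm13}. For instance, $\ef\XT{l}$ has $p=2$ and $q=0$, and
$\BM(\lin,\lin)$ has $p=q=1$. The four unions in Table~\ref{tab:results} have
$(p,q)=(2,0)$, $(3,0)$, $(2,2)$, and~$(3,2)$. So every value from $2$ to~$7$ occurs.

\end{document}
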